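\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
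\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{kor}[thrm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Selberg zeta functions as functions of the twist]{Selberg zeta functions on hyperbolic manifolds of finite volume as functions of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Selberg zeta functions $Z(s,\sigma,\chi)$ of a complete hyperbolic manifold of finite volume, attached to a locally homogeneous bundle $\sigma$ and a flat bundle $\chi$. We prove that they continue meromorphically in $s$ and $\chi$ jointly, away from an explicit set of twists determined by the cusps, and we describe their singularities by resonances. Across the exceptional set there is in general no single-valued continuation. We determine the form of the branching. In the scalar case it is governed by the scattering matrix. As an application, all Taylor coefficients of the logarithm of the zeta function along the Dehn surgery space of a cusped $3$-manifold have a meromorphic continuation.
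\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete, non-compact hyperbolic manifold of finite volume and of dimension $d\geq2$. The Selberg zeta functions of $X$ are Euler products over its closed geodesics. They depend on a complex variable $s$, on a locally homogeneous vector bundle over the unit sphere bundle, and on a flat bundle over $X$, the twist. Unlike homogeneous bundles, flat bundles move in holomorphic families. Our aim is to continue the zeta functions meromorphically in $s$ and in the twist simultaneously, and to determine what happens where this continuation breaks down.

Write $X=\Gamma\backslash\HH^d$, where $\Gamma$ is a torsion-free lattice in $G=\Spin(d,1)$ or $G=\SO_0(d,1)$. Let $MAN$ be the standard parabolic subgroup and put $\rho=(d-1)/2$. A hyperbolic $\gamma\in\Gamma$ is conjugate to some $m_\gamma a_\gamma\in MA$, where $a_\gamma$ has translation length $\ell(\gamma)$ and contracts $\bar{\mathfrak n}$. It is the $n_\Gamma(\gamma)$-th power of a prime element. For $\sigma\in\hat M$ and a finite dimensional representation $\chi\colon\Gamma\to\GL(V)$ one puts
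\begin{equation}\label{euler}
Z(s,\sigma,\chi)=\prod_{[\gamma]\text{ prime}}\prod_{k=0}^\infty\det\Bigl(\Id-\chi(\gamma)\otimes\sigma(m_\gamma)\otimes S^k\Ad(m_\gamma a_\gamma)|_{\bar{\mathfrak n}}\,e^{-(s+\rho)\ell(\gamma)}\Bigr).
\end{equation}
The logarithm of this product is the following sum over all hyperbolic conjugacy classes:
\begin{equation}\label{series}
-\sum_{[\gamma]}\tr\chi(\gamma)\tr\sigma(m_\gamma)\,c(\gamma)e^{-s\ell(\gamma)},\qquad
c(\gamma)=\frac{e^{-\rho\ell(\gamma)}}{n_\Gamma(\gamma)\det(\Id-\Ad(m_\gamma a_\gamma)|_{\bar{\mathfrak n}})}.
\end{equation}

The main theorem of Pfaff \cite{Pf} concerns $\chi=1$, odd $d$, and cusp stabilizers which consist of translations. It continues \eqref{euler} meromorphically to $s\in\C$ and expresses the singularities through discrete spectra, scattering poles and the number of cusps. When $\chi$ varies, a new difficulty appears. The product converges in a half-plane if $\chi$ is \emph{non-expanding}, that is, if the eigenvalues of $\chi(\gamma)$ have modulus one for all parabolic $\gamma$. For surfaces it otherwise converges absolutely nowhere \cite[Proposition B]{FP}. But being non-expanding is not an open condition on $\chi$. Hence even local analyticity in $\chi$ cannot be read off from the product.

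To state our results we need some data at the cusps. Let $\Gamma_1,\dots,\Gamma_p$ be the cusp stabilizers and let $\Lambda_j\subset\Gamma_j$ be the subgroup of unipotent elements, a lattice of translations of $\R^{d-1}$. Extend the scalar product bilinearly to $\C^{d-1}$. We call $\xi\in\C^{d-1}$ a \emph{frequency} of $\chi$ at the $j$-th cusp if $y\mapsto e^{i\langle\xi,y\rangle}$ is a joint eigenvalue of $\chi(\Lambda_j)$. It is \emph{null} if $\langle\xi,\xi\rangle=0$. Let $q(\chi)$ be the number of null frequencies, counted with multiplicity.

A \emph{branch} of $\chi$ is a choice of $\log\langle\xi,\xi\rangle$ for every non-null frequency, invariant under the rotations coming from $\Gamma_j$ and equal to the principal value for all but finitely many $\xi$. Every $\chi$ has a branch. A non-expanding $\chi$ has only real frequencies, and hence a principal branch. In a family with constant $q$, a branch of one member extends uniquely by continuity to the nearby members.

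\begin{thrm}\label{main}
Let $\sigma\in\hat M$. To every finite dimensional representation $\chi$ of $\Gamma$ with a branch one can attach a meromorphic function $Z(s,\sigma,\chi)$ on $\C$ such that the following holds.
\begin{enumerate}
\item If $\chi$ is non-expanding and the branch is principal, then $Z(s,\sigma,\chi)$ equals \eqref{euler} for large $\Real s$.
\item Let $u\mapsto\chi_u$ be a holomorphic family on a complex manifold $U$, with constant $q(\chi_u)$ and continuously varying branch. Then $Z(s,\sigma,\chi_u)$ is meromorphic on $\C\times U$.
\item For every $\chi$ and $l>0$, the function $\log Z(s,\sigma,\chi)$ differs from the part of \eqref{series} with $\ell(\gamma)\leq l$ by $O(e^{-l\Real s})$, as $\Real s\to\infty$ with $\Imag s$ bounded.
\item The singularities and their orders are determined by the resonances of the scalar Laplacians with coefficients in $\chi\otimes\tau$, where $\tau$ runs through finitely many representations of $G$ depending only on $\sigma$, and by explicit contributions of the cusps and, for even $d$, of the Euler characteristic.
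\end{enumerate}
\end{thrm}

The precise form of (4) is Theorem \ref{divisor}. For $\chi=1$ we recover the continuation in \cite{Pf}. Our main point is (2). For characters it takes a global form, which refers only to the classical Euler product.

\begin{kor}\label{chars}
Let $\mathcal T$ be a connected component of $\Hom(\Gamma,\C^*)$, let $\mathcal T'\subset\mathcal T$ be the dense open set on which $q$ is minimal, and let $\chi_0\in\mathcal T'$ be unitary. As a function of $s$ and of unitary $\chi$ near $\chi_0$,  the product \eqref{euler} has a unique meromorphic continuation to $\C\times\widetilde{\mathcal T'}$, where $\widetilde{\mathcal T'}$ is the universal covering.
\end{kor}

One would like to have a meromorphic function on all of $\C\times\Hom(\Gamma,\GL(V))$. The next theorem shows that this is impossible in general, and what is true instead.

\begin{thrm}\label{sing}
Let $\chi_u$ be a holomorphic family of characters on a sufficiently small polydisc $U$ around $0$. Fix a branch of $\chi_0$. Give $\chi_u$ any branch which continues it at the frequencies that are non-null for $u=0$.
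\begin{enumerate}
\item Let $\lambda_1(u),\dots,\lambda_m(u)$ be those functions $\langle\xi,\xi\rangle$, one for each $\Gamma_j$-orbit of frequencies, which vanish at $0$ but not identically. Put $\epsilon=0$ if $\sigma$ factors through $\SO(d-1)$ and $\epsilon=1/2$ otherwise. There is a meromorphic function $\mathcal Z$ on $(\C\setminus\frac12\Z)\times U\times\C^m$ such that, whenever all $\lambda_i(u)\neq0$,
\[
Z(s,\sigma,\chi_u)=\mathcal Z\bigl(s,u,(\lambda_1(u)/4)^{s+\epsilon},\dots,(\lambda_m(u)/4)^{s+\epsilon}\bigr).
\]
The meromorphic function $\mathcal Z(s,u,0)$ restricts to $Z(s,\sigma,\chi_0)$ at $u=0$.
\item Let $\sigma=1$ and $\chi_0=1$, and let $\lambda_j(u)=\langle\xi,\xi\rangle$ for the frequency $\xi$ near $0$ at the $j$-th cusp. With the convention $0^s=0$,
\begin{equation}\label{scat}
Z(s,1,\chi_u)=Z^\flat(s,u)\det\Bigl(\Id+\frac{\Gamma(1-s)}{\Gamma(1+s)}\diag\bigl((\lambda_j(u)/4)^s\bigr)\,\mathbf C(s,u)\Bigr).
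\end{equation}
Here $Z^\flat$ and the $p\times p$ matrix $\mathbf C$ are meromorphic on $\C\times U$. One has $Z^\flat(s,0)=Z(s,1,1)$, and $\mathbf C(s,0)$ is the scattering matrix of $X$.
\item Let $\varphi\in\Hom(\Gamma,\R)$ be non-zero on some $\Lambda_j$. For all large real $s\notin\Z$, the Euler product $Z(s,1,e^{iu\varphi})$ is not a smooth function of $u\in\R$ at $0$.
\end{enumerate}
\end{thrm}

A homomorphism $\varphi$ as in (3) exists whenever $d=3$. We next describe an application, which involves only Dirichlet series over the closed geodesics of $X$.

\begin{thrm}\label{taylor}
\begin{enumerate}
\item Let $\chi_u$ be a holomorphic family with $\chi_0$ non-expanding. Every series obtained from \eqref{series} by differentiating termwise, at least once, with respect to $u$ at $u=0$ converges in a half-plane and continues meromorphically to $\C$.
\item Let $d=3$, $\Gamma\subset\SL_2(\C)$ and $\chi=1$. Let $\pi_u\colon\Gamma\to\SL_2(\C)$ be a holomorphic family with $\pi_0$ the inclusion, for instance Thurston's Dehn surgery space. Replace $m_\gamma a_\gamma$ in \eqref{series} by the corresponding part of $\pi_u(\gamma)$. Then the same holds for the termwise derivatives in $u$ and $\bar u$.
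\end{enumerate}
\end{thrm}

Three limitations should be stated. For $\sigma\neq1$ our construction uses a fixed identity between characters of $MA$. The result does not depend on it in Theorem \ref{main}(1) and Corollary \ref{chars}, but we do not prove this for every expanding twist. Also, for $\sigma\neq1$ we describe the singularities by scalar resonances, and not by the operators $A(\sigma)$ and $D(\sigma)$ of \cite{Pf}. Finally, we make no claim about the convergence of the Taylor series in Theorem \ref{taylor}(2).

We turn to earlier work. For closed manifolds the singularities were described by Bunke and Olbrich \cite{BO}, and non-unitary twists were treated by M\"uller \cite{Mu}, Spilioti \cite{Sp} and Deitmar \cite{De}. With cusps, Gangolli and Warner \cite{GW} treated $\sigma=1$, Gon and Park \cite{GP} treated exterior powers with unitary twists, and Pfaff \cite{Pf} treated all $\sigma$. For surfaces, Fedosova and Pohl \cite{FP} continued the zeta function in $s$ for non-expanding twists, assuming a strict transfer operator approach; see also \cite{DP} and the survey \cite{Po}. The dependence of the spectrum of a cusped surface on a character was studied by Phillips and Sarnak \cite{PS} and by Bruggeman \cite{Br}. The closest precedent for the determinant in \eqref{scat} is the extended scattering matrix of Bruggeman, Fraczek and Mayer \cite{BFM} for $\Gamma_0(4)$. Derivatives with respect to a character, as in Theorem \ref{taylor}(1), were used on closed surfaces by Petridis and Risager \cite{PR}.

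Our proof does not use the invariant trace formula. For $\sigma=1$ we first replace the weight of each conjugacy class by the mass of the Brownian loops in that class which stay below height $a$ in the cusps. Without truncation this mass gives the Euler product, as shown for surfaces by Lemonde and Wang \cite{LW}. With truncation it gives a function $Z_a$ which is meromorphic in all twists. A gluing formula in the manner of Burghelea, Friedlander and Kappeler \cite{BFK} shows that $a$ enters $Z_a$ only through a Green's function of the model cusp. Replacing it by a product of Bessel functions yields $Z$, and all branching comes from this product. Finally, we express every $\sigma$ through scalar zeta functions twisted by representations of $G$. This inverts the familiar decomposition of twisted zeta functions under restriction to $MA$, see \cite{Fr}, \cite{Wo}.

Section \ref{secpre} collects facts about the cusps. In sections \ref{sectr} and \ref{secmod} we define and continue $Z_a$. Section \ref{secgl} contains the gluing formula, and section \ref{secsc} treats $\sigma=1$. In section \ref{secgen} we pass to general $\sigma$ and complete the proofs.

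\section{Preliminaries}\label{secpre}

In this section we fix notation and study the Laplacian on the cusps.

\subsection{}
We normalize the cusps so that $X$ contains $[-1,\infty)\times Y$ with metric $dr^2+e^{-2r}g_Y$, where $Y=\bigsqcup_j\Gamma_j\backslash\R^{d-1}$. Let $C=\R\times Y$ carry the same metric. For $a\geq0$, let $X_a$ and $C_a$ be obtained from $X$ and $C$ by removing $(a,\infty)\times Y$.

Let $\cA=\Delta-\rho^2$ act on sections of the flat bundle of $\chi$, and let $\cA_a$ be its Dirichlet realization on $X_a$. On $\tilde f=e^{-\rho r}f$ the operator $\cA$ acts as $-\partial_r^2+e^{2r}L$, where $L$ is the flat Laplacian of $Y$ with coefficients in $\chi$. We fix a Hermitian metric on the bundle which is independent of $r$ in the cusps. The flat connection differs from a unitary one by a form which is bounded on $X_a$ and on $C_a$. So under Dirichlet conditions on either space
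\begin{equation}\label{coerc}
\Real(\cA f,f)\geq\tfrac12\|\nabla f\|^2-\mathrm{const}\cdot\|f\|^2.
\end{equation}

All arguments about families are local near $u=0$, and estimates are locally uniform in $u$. We identify the bundles of the $\chi_u$ holomorphically in $u$ and independently of $r$ in the cusps. A \emph{unit} is a holomorphic function without zeros. We write $z=s^2$, and $\Real s\to\infty$ always means that $\Imag s$ stays bounded. Positive constants are denoted by $c$ and $C$.

\subsection{}
Taking logarithms on a basis of $\Lambda_j$, we find commuting matrices $\Xi=(\Xi_1,\dots,\Xi_{d-1})$, holomorphic in $u$, with $\chi(y)=e^{i\langle\Xi,y\rangle}$ on $\Lambda_j$. A section over $\Lambda_j\backslash\R^{d-1}$ has an expansion $e^{i\langle\Xi,y\rangle}\sum_kf_ke^{i\langle k,y\rangle}$, where $k$ runs through a lattice. The operator $L$ acts on $f_k$ by
\[
L_k=\langle k+\Xi,k+\Xi\rangle=|k|^2+O(|k|).
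\]
The frequencies $\xi$ are the joint eigenvalues of the $k+\Xi$. On the corresponding generalized eigenspace $W_\xi$, the only eigenvalue of $L$ is $\lambda=\langle\xi,\xi\rangle$. The group $\Gamma_j$ permutes the $W_\xi$, and the sections over $Y$ are the invariants. Given a branch, a holomorphic function $g$ of $\log\lambda$ thus defines $g(L)$ on the non-null $W_\xi$. For large $k$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\|g(L_k)\|\leq2\sup\{|g(\lambda)|:\ |\lambda-|k|^2|\leq C|k|\}.
\end{equation}

Let $\Pi$ be the projection onto the sum of the $W_\xi$ with $|\Real\xi|<R$. We take $R$ so that no frequency of $\chi_0$ has $|\Real\xi|=R$, and so large that the other frequencies have principal branch, $\Real\lambda\geq1$ and $|\arg\lambda|\leq\pi/4$. The eigenvalues of $L$ over $Y$ on the ranges of $\Pi$ and $1-\Pi$ are called \emph{low} and \emph{high}. They are counted with algebraic multiplicity. Let $\Pi_0$ be the projection belonging to the frequencies of $\chi_u$ which are close to null frequencies of $\chi_0$. Both $\Pi$ and $\Pi_0$ have finite rank and are holomorphic in $u$. If $q(\chi_u)$ is constant, all frequencies in the range of $\Pi_0$ are null.

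\subsection{}
Let $\mu^2=\lambda$ and $F_s(x)=\sum_{k\geq0}(x/4)^k/(k!\,(1+s)_k)$. Put
\begin{align*}
\cI(s,r)&=(\mu/2)^{-s}I_s(\mu e^r)=\frac{e^{sr}F_s(\lambda e^{2r})}{\Gamma(1+s)},\\
\cK(s,r)&=\frac{\pi}{2\sin\pi s}\bigl(\cI(-s,r)-T\,\cI(s,r)\bigr).
\end{align*}
The function $\cI$ is entire in $s$ and $\lambda$. For every $T$ independent of $r$, both functions solve $y''=(\lambda e^{2r}+z)y$, and
\begin{equation}\label{wronsk}
\cK\cI'-\cK'\cI=1.
\end{equation}
For $T=(\lambda/4)^s$ one has $\cK=(\mu/2)^sK_s(\mu e^r)$, which is entire in $s$.

We now substitute $L$ for $\lambda$. The \emph{standard choice} of $T$ is $(L/4)^s$ on the non-null $W_\xi$ and $0$ on the null ones. On the latter, $\cK=\frac12\Gamma(s)e^{-sr}F_{-s}(e^{2r}L)$, and the series for $F_{-s}$ terminates. We shall also allow $T$ to be an arbitrary endomorphism on the range of $\Pi_0$, keeping the continued branch of $\chi_0$ on the complement. Then \eqref{wronsk} remains valid. The choice $T=0$ on the range of $\Pi_0$ is indicated by $\flat$.

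When the arguments of $\cI$ and $\cK$ are omitted, they are $(s,0)$. Put $\cG=\cI\cK$. By the asymptotics of the Bessel functions and \eqref{cauchy}, $\cG$ maps $H^m(Y)$ to $H^{m+1}(Y)$. Let $\cG^a$ be the value at $(0,0)$ of the Green's function of $-\partial_r^2+e^{2r}L+z$ on $(-\infty,a)$, with Dirichlet condition at $a$.

Let $\nu_t$ be the Wiener measure for $\partial_r^2$ on loops $\omega\colon[0,t]\to\R$ based at $0$, of total mass $(4\pi t)^{-1/2}$. Put $\cE=\int_0^te^{2\omega}$ and $\bar\omega=\max\omega$. By the Feynman--Kac formula, the heat kernel of $-\partial_r^2+\lambda e^{2r}$ on $(-\infty,a)$ at $(r,r)$ is
\begin{equation}\label{FK}
\int e^{-\lambda e^{2r}\cE}\,\one_{r+\bar\omega<a}\,d\nu_t.
\end{equation}
This is the usual description of hyperbolic Brownian motion, see \cite{MY}. Take Laplace transforms and compare with $\lambda=0$. For $\Real\lambda>0$ with principal branch, $\Real s>0$ and $\Real z=\varsigma^2$, $\varsigma>0$, this gives
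\begin{equation}\label{dom}
|\cG|,\ |\cG^a|\leq\frac1{2\varsigma},\qquad|\cG-\cG^a|\leq\frac{e^{-2a\varsigma}}{2\varsigma}.
\end{equation}

\begin{lem}\label{lemG}
Fix $a\geq0$ and $\delta>0$, and suppose that $T\Pi=O(e^{C\Real s})$. Let $\Real s\to\infty$ with $\dist(s,\Z)\geq\delta$. Then on each $H^m(Y)$ the operators $\cG$ and $\cG^a$ are bounded uniformly, and $\cG-\cG^a=O(e^{-2a\Real s})$.
\end{lem}
\begin{proof}
On the range of $1-\Pi$ apply \eqref{cauchy} and \eqref{dom}. On the range of $\Pi$ one has
\begin{align}
\cG&=\frac{F_s(L)F_{-s}(L)}{2s}-\frac{\pi F_s(L)\,T\,F_s(L)}{2\sin(\pi s)\,\Gamma(1+s)^2},\notag\\
\cG^a&=\frac{F_s(L)F_{-s}(L)}{2s}-e^{-2as}\,\frac{F_s(L)^2F_{-s}(e^{2a}L)}{2s\,F_s(e^{2a}L)}.\label{Ga}
\end{align}
The functions $F_{\pm s}$ tend to $1$ locally uniformly, and $1/\Gamma(1+s)$ decays faster than every exponential.
\end{proof}

\subsection{}
A class function $f$ on $\Gamma$ has \emph{type} $(b,\beta)$ \emph{at level} $a$ if $|f(\gamma)|\leq be^{\beta l}$ whenever $[\gamma]$ is represented by a loop of length $l$ in $X_a$ or in $C_a$. Since the connection form is bounded there, $\tr\chi$ has type $(\dim V,\beta_a)$ for some $\beta_a$.

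\begin{lem}\label{lemgrowth}
Let $\chi_0$ be non-expanding and let $f$ be a Taylor coefficient of $\tr\chi_u$ at $0$. Then $|f(\gamma)|\leq Ce^{\beta\ell(\gamma)}$ for hyperbolic $\gamma$, and $f$ has type $(Ce^{Ca},\beta)$ at every level $a$, with $C$ and $\beta$ independent of $a$.
\end{lem}
\begin{proof}
The class function $f$ is a matrix coefficient of the representation on the jets of some order at $u=0$. This representation is again non-expanding, so its parallel transport along paths in $Y$ grows polynomially in their length.

Cut a closed geodesic into arcs in $X_1$ and maximal arcs in $\{r\geq0\}$ which reach $r=1$. An arc of the second kind has length $l\geq2$ and is homotopic to a path in $\{0\}\times Y$ of length at most $Ce^{l/2}$. So transport along each arc of length $l$ has norm at most $e^{\beta l}$. This proves the assertions for hyperbolic classes.

A loop of length $l$ in $X_a$ in a parabolic class lifts to a loop in $C_a$. A loop of length $l$ in $C_a$ projects to a loop in $Y$ of length at most $e^al$. This gives the assertion for parabolic classes.
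\end{proof}

\section{The truncated zeta functions}\label{sectr}

In this section we define $Z_a$ and compare it with the Euler product.

Let $k_t$ be the heat kernel of $\cA$ on $\HH^d$, with value $k_t(0)$ on the diagonal. Let $\mu^t_{x,y}$ be the Wiener measure on paths from $x$ to $y$, of total mass $k_t(x,y)$. The mass of the paths which stay in a domain $\Omega$ is the Dirichlet heat kernel $k_t^\Omega$. We use Grigor'yan's theorem \cite{Gr}: on any Riemannian manifold, a bound $C_0t^{-d/2}$ for the minimal heat kernel on the diagonal implies the bound $Ct^{-d/2}e^{-\dist^2/5t}$ everywhere, where $C$ depends only on $C_0$ and $d$. Hence, uniformly in $\Omega\subset\HH^d$,
\begin{equation}\label{gauss}
k^\Omega_t(x,y)\leq Ct^{-d/2}e^{\rho^2t-\dist_\Omega(x,y)^2/5t},
\end{equation}
where $\dist_\Omega$ is the intrinsic distance. With the strong Markov property it follows that for $R\geq1/2$
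\begin{equation}\label{exit}
\mu^t_{x,y}(\text{paths reaching distance $R$ from $y$})\leq Ce^{\rho^2t-R^2/10t}.
\end{equation}

Fix $a\geq0$, and consider the closed horoballs over $[a,\infty)\times Y$. Each parabolic $\gamma$ stabilizes exactly one of them, $B_\gamma$. Let $n(\omega)$ be the number of these horoballs met by a path $\omega$. Put
\[
w_\gamma(\omega)=\begin{cases}\one_{n(\omega)=0},&\gamma\text{ hyperbolic},\\
\one_{n(\omega)=0}-\one_{\omega\cap B_\gamma=\emptyset},&\gamma\text{ parabolic},\\
\one_{n(\omega)=0}-1+n(\omega),&\gamma=1.\end{cases}
\]
For a class function $f$ define
\[
\theta_a(t,f)=\int_{\Gamma\backslash\HH^d}\sum_{\gamma\in\Gamma}f(\gamma)\int w_\gamma\,d\mu^t_{x,\gamma x}\,dx,\qquad
\cL_a(s,f)=\int_0^\infty\theta_a(t,f)e^{-zt}\,\frac{dt}t.
\]

\begin{prop}\label{loops}
There are constants $c,C$, depending only on $X$, with the following property. Let $f$ have type $(b,\beta)$ at level $a$ and put $l=a+1$. If $\Real s>0$ and $\Real z\geq C(1+\beta^2)$, then $\cL_a(s,f)$ converges absolutely and
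\[
\Bigl|\cL_a(s,f)-\sum_{\ell(\gamma)\leq l}f(\gamma)c(\gamma)e^{-s\ell(\gamma)}\Bigr|\leq Cb\,e^{l(C-c\sqrt{\Real z})}.
\]
\end{prop}
\begin{proof}
Let $w'_\gamma=1$ if $\gamma$ is hyperbolic with $\ell(\gamma)\leq l$, and $w'_\gamma=0$ otherwise. The classical orbital integral of $k_t$ over a hyperbolic class is $\ell(\gamma)c(\gamma)(4\pi t)^{-1/2}e^{-\ell(\gamma)^2/4t}$. So replacing $w_\gamma$ by $w_\gamma'$ in $\cL_a$ gives the finite sum in the statement.

We claim that $w_\gamma(\omega)=w'_\gamma$ if $\omega$ joins $x$ to $\gamma x$ and $\diam\omega\leq l$. Indeed, if $\omega$ meets a horoball $B$, it lies in the concentric horoball of level $-1$. Then $\gamma$ stabilizes $B$, and $\omega$ meets no other horoball. Moreover $\ell(\gamma)\leq l$ if $\gamma$ is hyperbolic. The claim follows in all three cases. The same argument shows that closed geodesics of length at most $l$ lie in $X_a$.

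It remains to bound the paths with $\diam\omega>l$. For $\gamma\neq1$, the difference $|w_\gamma-w'_\gamma|$ is at most the sum of the indicator functions of three events:
\begin{enumerate}
\item $\omega$ misses all horoballs;
\item $\gamma$ is hyperbolic and $\ell(\gamma)\leq l$;
\item $\gamma$ is parabolic and $\omega$ misses $B_\gamma$.
\end{enumerate}
Let $\delta\geq\dist(x,\gamma x)$ be the distance from $x$ to $\gamma x$ in the respective domain, which is $\HH^d$ in case (2). In each case $|f(\gamma)|\leq be^{\beta\delta}$. By the geometric mean of \eqref{gauss} and \eqref{exit}, the paths in question have mass at most $Ct^{-d/4}e^{\rho^2t-l^2/80t-\delta^2/10t}$. Further,
\[
e^{\beta\delta-\delta^2/10t}\leq e^{3(\beta+d)^2t}e^{-d\cdot\dist(x,\gamma x)}.
\]
In each case the sum over $\gamma$ and integral over $x$ of $e^{-d\cdot\dist(x,\gamma x)}$ is at most $Ce^{Cl}$. In case (1), $x$ lies in $X_a$, which has diameter at most $2l+C$, and the Poincar\'e series converges at the exponent $d>2\rho$. In case (2) there are at most $Ce^{Cl}$ classes. We unfold each of them and use $\dist(x,\gamma x)\geq2\dist(x,\text{axis})-C$. In case (3) we unfold to $C_a$. For $x=(r,y)$ we use
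\[
\cosh\dist(x,\gamma x)=1+\tfrac12e^{-2r}|y-\gamma y|^2,\qquad\sum_{\gamma\in\Gamma_j\setminus\{1\}}|y-\gamma y|^{-2d}\leq C.
\]

For $\gamma=1$ we have $|w_1|\leq n(\omega)$. Unfolding the sum over the horoballs gives an integral over $C$ of the mass of the loops which have diameter greater than $l$ and reach level $a$. The part $r\geq-l$ has volume at most $Ce^{2\rho l}$, and there we use \eqref{exit} with $R=l/2$. For $r<-l$ we use \eqref{exit} with $R=|r|$.

Altogether, replacing $w_\gamma$ by $w'_\gamma$ changes $\theta_a(t,f)$ by at most
\[
Cb\exp\bigl(Cl+C(1+\beta^2)t-cl^2/t\bigr).
\]
Integration against $e^{-t\Real z}dt/t$ proves the proposition.
\end{proof}

For large $\Real s$ we now define
\[
Z_a(s,\chi)=\exp\bigl(-\cL_a(s,\tr\chi)\bigr).
\]
This function is holomorphic in $u$ and tends to $1$ exponentially as $\Real s\to\infty$. Let $k^{C_a}_t$ be the twisted Dirichlet heat kernel of $C_a$, extended by zero to $C$. The method of images and unfolding give
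\begin{equation}\label{theta}
\theta_a(t,\tr\chi)=\Tr e^{-t\cA_a}-\dim V\vol(X)k_t(0)-\eta_a(t),
\end{equation}
where
\[
\eta_a(t)=\int_C\bigl(\tr k_t^{C_a}(x,x)-\dim V\,k_t(0)\bigr)\,dx.
\]

\section{The model cusp}\label{secmod}

In this section we continue $Z_a$ meromorphically. We have
\[
-(-\partial_z)^d\log Z_a=\int_0^\infty t^{d-1}\theta_a(t,\tr\chi)e^{-zt}\,dt,
\]
and we treat the three terms of \eqref{theta} in turn.

The resolvent of $\cA_a$ lies in the Schatten class of order $d$. For a fixed large $z_0$, the regularized determinant \cite[Chapter 9]{Si}
\[
D_a(s,u)={\det}_d\bigl(1+(z-z_0)(\cA_a+z_0)^{-1}\bigr)
\]
is holomorphic on $\C\times U$. The first term of \eqref{theta} contributes $-(-\partial_z)^d\log D_a$.

The second term is the classical identity contribution, see \cite{BO}, \cite{PP}. One has $\int_0^\infty t^{d-1}k_t(0)e^{-zt}dt=(-\partial_z)^{d-1}g(s)$, where $g$ is a polynomial for odd $d$. For even $d$, the function $2sg(s)$ is meromorphic. Its poles are simple and lie at $s=-\rho-k$, $k\geq0$, with residues $2(-1)^{d/2}h_k/\vol(S^d)$. Here $h_k$ is the dimension of the space of spherical harmonics of degree $k$ on $S^d$. By the Gauss--Bonnet formula, $2(-1)^{d/2}\vol(X)/\vol(S^d)$ is the Euler characteristic $e(X)$. So there is a meromorphic function $\mathfrak G$ with $\mathfrak G'/\mathfrak G=-2s\vol(X)g(s)$. It is a unit for odd $d$. For even $d$ it has order $-e(X)h_k$ at $-\rho-k$ and no other singularities.

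For the third term we use Hankel's expansion
\[
\log I_s(x)=P(z,x)+O(|x|^{-d}),\qquad P(z,x)=x-\tfrac12\log(2\pi x)+\sum_{k=1}^{d-1}p_k(z)x^{-k}.
\]
It holds locally uniformly in $s$ for $|\arg x|\leq\pi/4$, and $p_k$ is a polynomial of degree at most $k$. Put
\[
D_a^C(s,u)=\prod_{\lambda\text{ low}}\cI(s,a)\prod_{\lambda\text{ high}}I_s(\mu e^a)e^{-P(z,\mu e^a)}.
\]
By \eqref{cauchy} this is the Fredholm determinant of a holomorphic family of operators, so it is holomorphic on $\C\times U$.

\begin{prop}\label{Za}
Up to a unit on $\C\times U$, one has $Z_a=\mathfrak G^{\dim V}D_a/D_a^C$.
\end{prop}
\begin{proof}
Let $\Theta(\vartheta)=\Tr e^{-\vartheta L}=\sum_\lambda e^{-\vartheta\lambda}$. The groups $\Gamma_j$ act freely, so the method of images gives $\Theta(\vartheta)=c_Y\vartheta^{-\rho}+O(e^{-c/\vartheta})$ as $\vartheta\to0$, where $c_Y=(4\pi)^{-\rho}\dim V\vol(Y)$.

Summing \eqref{FK} over $\lambda$ gives the integral of $\tr k_t^{C_a}(x,x)$ over $\{r\}\times Y$. The corresponding formula on $\HH^d$ reads
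\[
\dim V\vol(Y)e^{-2\rho r}k_t(0)=c_Y\int(e^{2r}\cE)^{-\rho}\,d\nu_t.
\]
Substituting $\vartheta=e^{2r}\cE$, we obtain
\[
\eta_a(t)=\frac12\int H(v)\,d\nu_t,\qquad v=e^{2(a-\bar\omega)}\cE,\qquad
H(v)=\int_0^\infty\bigl(\Theta(\vartheta)\one_{\vartheta<v}-c_Y\vartheta^{-\rho}\bigr)\frac{d\vartheta}\vartheta.
\]
Let $E_1(x)=\int_x^\infty e^{-y}dy/y$. The function $H_\lambda(v)=-E_1(\lambda v)-\log\lambda$ is entire in $\lambda$. Since $H'(v)=\Theta(v)/v$, there is a constant $\kappa$ with
\[
H(v)=\kappa+\sum_{\lambda\text{ low}}H_\lambda(v)-\sum_{\lambda\text{ high}}E_1(\lambda v).
\]
The last sum is absolutely $O(v^{-\rho})$. We have $te^{2a-2(\max\omega-\min\omega)}\leq v\leq te^{2a}$, and the range of $\omega$ has Gaussian tails. So the $\nu_t$-integrals of the absolute values are $O(t^{-d/2}e^{Ct})$ in total. This justifies the interchanges above and below.

Let $\Real\lambda>0$ and let $s$ be real and large. By \eqref{FK}, $\frac12\int E_1(\lambda v)d\nu_t$ is the integral over the diagonal of the difference between the heat kernels on $\R$ and on $(-\infty,a)$. With $I=I_s(\mu e^r)$ and $K=K_s(\mu e^r)$, its Laplace transform is
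\[
\frac{K(a)}{I(a)}\int_{-\infty}^aI^2\,dr+\int_a^\infty IK\,dr=-\partial_z\log I_s(\mu e^a).
\]
To see this equality, use $KI'-K'I=1$ and the identity $(y\,\partial_zI'-y'\,\partial_zI)'=yI$ for $y=I$ and $y=K$. The boundary terms vanish, at $-\infty$ in the first case and at $+\infty$ in the second.

The Laplace transform of the total mass of $\nu_t$ is $1/(2s)=\partial_zs$. So the transform of $\frac12\int H_\lambda\,d\nu_t$ is $\partial_z\log(\mu^{-s}I_s(\mu e^a))$. By analytic continuation in $\lambda$, this holds for all low eigenvalues if $s$ is large. Since $\partial_z^dP=0$, we get, with another constant $\kappa'$,
\[
\int_0^\infty t^{d-1}\eta_a(t)e^{-zt}\,dt=-(-\partial_z)^d\bigl(\kappa's+\log D_a^C\bigr).
\]

Thus the two sides in the proposition differ by the exponential of a polynomial in $s$ of degree at most $2d-2$. Both sides are units for large $s$. By interpolation, the coefficients of the polynomial can be chosen holomorphic in $u$.
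\end{proof}

\section{The gluing formula}\label{secgl}

In this section we determine how $Z_a$ depends on $a$.

For $g\in H^{3/2}(Y)$, let $f$ and $f^C$ be the $H^2$-solutions of $(\cA+z)f=0$ on $X_0$ and on $C_0$ with boundary value $g$. Put $\cN g=\partial_r\tilde f|_{r=0}$. For $f^C$ the corresponding operator is $\cI'\cI^{-1}$. Both continue meromorphically in $s$. We put
\[
Q=\cN-\cI'\cI^{-1}.
\]

\begin{lem}\label{lemQ}
Away from its poles, $Q$ is a holomorphic family of bounded operators $H^{3/2}(Y)\to H^m(Y)$ for every $m$. Its norm is $O(e^{-c\Real s})$ as $\Real s\to\infty$.
\end{lem}
\begin{proof}
On $[-1,0]\times Y$ the difference $f-f^C$ solves the homogeneous equation and vanishes for $r=0$. Boundary regularity gives the first assertion.

Extend $g$ to an $H^2$-section $\hat g$ supported in $r\geq-1/4$. Then $f=\hat g-(\cA_0+z)^{-1}(\cA+z)\hat g$. Let $\psi$ be a fixed bounded Lipschitz function. By \eqref{coerc}, the operator $\cA_0+z$ remains coercive after conjugation by $e^{\varepsilon\psi\Real s}$, if $\varepsilon$ is small and $\Real s$ is large. So the $L^2$-norm of $f$ on $[-1,-1/2]\times Y$ is $O(e^{-c\Real s})\|g\|$. The same holds for $f^C$. Now cut off $f-f^C$ inside this region and apply elliptic regularity, which loses only powers of $|s|$.
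\end{proof}

All determinants below are Fredholm determinants on $H^{3/2}(Y)$.

\begin{prop}\label{glue}
For $a>0$ one has $Z_a=Z_0\det(1+\cG^aQ)$.
\end{prop}
\begin{proof}
Let $s$ be real and large, and let $\Omega$ be $X_a$ or $C_a$. Let $R$ be the Dirichlet resolvent on $\Omega$, and let $R^{\rm cut}$ be the resolvent with an additional Dirichlet condition on $r=0$. Let $Pg$ solve the homogeneous equation off $r=0$, with value $g$ for $r=0$ and value $0$ for $r=a$. Put
\[
jf=\partial_r\tilde f(0-)-\partial_r\tilde f(0+),\qquad\cJ=jP,\qquad P^\sharp=-jR^{\rm cut}.
\]
Then
\[
R-R^{\rm cut}=P\cJ^{-1}P^\sharp,\qquad\partial_zP=-R^{\rm cut}P,\qquad\partial_z\cJ=P^\sharp P.
\]
For $C_a$ one has $\cJ=(\cG^a)^{-1}$. For $X_a$ one has $\cJ=(\cG^a)^{-1}(1+\cG^aQ)$, which is invertible by Lemmas \ref{lemG} and \ref{lemQ}.

On $X_a$, the operators $R^{\rm cut}$ and $P\colon H^{3/2}(Y)\to L^2$ lie in the Schatten class of order $d$. Each term of $\partial_z^{d-1}(P\cJ^{-1}P^\sharp)$ contains $d$ such factors. So we may permute the factors cyclically, and we obtain
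\[
\Tr\partial_z^{d-1}(R-R^{\rm cut})=\Tr\partial_z^{d-1}(\cJ^{-1}\partial_z\cJ).
\]
On $C_a$ this holds for each eigenvalue of $L$ separately, where $R-R^{\rm cut}$ has rank one. We sum over the eigenvalues as in the proof of Proposition \ref{Za}.

Now subtract the two identities. The contributions of $[0,a]\times Y$ cancel, and by \eqref{theta} the left side becomes $\partial_z^d\log(Z_a/Z_0)$. The right side becomes $\partial_z^d\log\det(1+\cG^aQ)$. Both logarithms tend to $0$ as $s\to\infty$, so they are equal.
\end{proof}

\section{The scalar Selberg zeta function}\label{secsc}

In this section we treat $\sigma=1$. For $T$ as in section \ref{secpre} put
\[
Z[T]=Z_0\det(1+\cG Q).
\]
We \emph{define} $Z(s,1,\chi)$ to be $Z[T]$ for the standard choice of $T$. We write $Z^\flat(s,u)$ for the choice $T=0$ on the range of $\Pi_0$. Thus $Z^\flat(s,0)=Z(s,1,\chi_0)$. If $q(\chi_u)$ is constant and the branch is continuous, then $Z^\flat(s,u)=Z(s,1,\chi_u)$ for all $u$.

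\begin{prop}\label{mero}
The function $(\sin\pi s)^{\operatorname{rank}\Pi_0}\,\mathfrak G^{-\dim V}Z[T]$ is holomorphic in $s\in\C$, $u\in U$ and the endomorphism $T$ of the range of $\Pi_0$.
\end{prop}
\begin{proof}
We work near a point $(s_0,u_0)$. Enlarge $\Pi$ so that $\cI$ is invertible on the range of $1-\Pi$, and put $J=\Pi+(1-\Pi)\cI$. By \eqref{wronsk} we have $1+\cG Q=\cI(\cK\cN-\cK')$. Hence
\[
1+\cG Q=(\cI\Pi+1-\Pi)\cW,\qquad\cW=J(\cK\cN-\cK').
\]
Near our point, $\det(\cI\Pi+1-\Pi)$ is a unit times $D_0^C$. So Proposition \ref{Za} gives
\begin{equation}\label{local}
Z[T]=\text{unit}\cdot\mathfrak G^{\dim V}D_0\det\cW.
\end{equation}
Multiply $\Pi_0\cW$ by $\sin\pi s$. The only remaining poles of $\cW$ are then those of $\cN$.

Let $E$ be the Riesz subspace of $\cA_0$ for the eigenvalues near $-s_0^2$, and let $\mathbf M=(\cA_0+z)|_E$. Then $D_0$ is a unit times $\det\mathbf M$. Splitting off $E$ from the resolvent, we get $\cW=\cW_1+\alpha\mathbf M^{-1}\beta$. Here $\cW_1,\alpha,\beta$ are holomorphic, and $\alpha,\beta$ have finite rank. By Lemma \ref{lemQ}, $\cW_1-1$ is holomorphic with values in the trace class off the poles. By Cauchy's formula in $s$, the same is true everywhere. Therefore
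\[
\det\mathbf M\cdot\det\cW=\det\begin{pmatrix}\cW_1&\alpha\\-\beta&\mathbf M\end{pmatrix}
\]
is holomorphic.
\end{proof}

\begin{prop}\label{asymp}
Under the hypotheses of Lemma \ref{lemG} one has $Z[T]=Z_a+O(e^{-2a\Real s})$. Theorem \ref{main}(3) holds for $\sigma=1$, locally uniformly in families with constant $q$ and continuous branch.
\end{prop}
\begin{proof}
The first assertion follows from Proposition \ref{glue}, Lemmas \ref{lemG} and \ref{lemQ}, and the local Lipschitz continuity of the determinant in the trace norm. For the standard choice of $T$, the operator $\cG$ has no poles for large $\Real s$. So the maximum principle removes the condition $\dist(s,\Z)\geq\delta$. Now take $a$ large in terms of $l$ and apply Proposition \ref{loops}.
\end{proof}

\begin{prop}\label{jets}
Let $\chi_0$ be non-expanding, with principal branch. Let $\alpha$ be a multi-index, possibly zero, and $f=\partial_u^\alpha\tr\chi_u|_{u=0}$. For large $\Real s$,
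\[
\partial_u^\alpha\log Z^\flat(s,u)|_{u=0}=-\sum_{[\gamma]}f(\gamma)c(\gamma)e^{-s\ell(\gamma)}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lemgrowth} the series converges absolutely in a half-plane. It suffices to prove the equality for large real $s$ with $\dist(s,\Z)\geq1/4$.

By Lemma \ref{lemgrowth} and Proposition \ref{loops}, $\cL_a(s,f)$ converges on a half-line independent of $a$, and it tends to the series as $a\to\infty$. It equals $-\partial^\alpha_u\log Z_a|_{u=0}$, first for $s$ large in terms of $a$, and then on this half-line by analytic continuation.

In view of Proposition \ref{glue}, it remains to show that the derivatives of $\cG^a-\cG^\flat$ at $u=0$ of order at most $|\alpha|$ tend to zero. Off the range of $\Pi_0$, the spectrum of $L$ lies in $\Real\lambda>0$ for $u$ near $0$. There we use \eqref{cauchy}, \eqref{dom} and Cauchy's formula. On the range of $\Pi_0$, the difference is the last term of \eqref{Ga}. Here $L$ is nilpotent for $u=0$, so $L^m=O(|u|^{|\alpha|+1})$ for some $m$. The derivatives are thus $O(e^{2a(m-s)})$, which tends to zero for $s>m$.
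\end{proof}

We next define resonances. Fix $\chi$ and a branch. Let $\tilde\cK$ be equal to $\cK$ on the non-null $W_\xi$ and to $\cK/\Gamma(s)$ on the null ones. A solution of $(\cA+s^2)f=0$ on $X$ is \emph{outgoing} if in the cusps each $W_\xi$-component of $\tilde f$ has the form $\tilde\cK(s,r)c_\xi$. If $\chi$ has no null frequencies and the branch is principal with $\Real\mu>0$, these are the $L^2$-eigenfunctions. Near $s_0\in\C$ consider the boundary problem
\[
\cP(s)\colon H^2(X_0)\to L^2(X_0)\oplus H^{3/2}(Y),\qquad
\cP(s)f=\Bigl((\cA+s^2)f,\ J\bigl(\tilde\cK\,\partial_r\tilde f-\tilde\cK'\tilde f\bigr)\big|_{r=0}\Bigr).
\]
It is a finitely meromorphic family of Fredholm operators of index zero. Poles occur only at finitely many positive integers, and only if $L$ has Jordan blocks on its generalized kernel. At all other points the kernel of $\cP(s)$ consists of the restrictions of the outgoing solutions. The \emph{multiplicity of the resonance} $s_0$ is the Gohberg--Sigal index \cite{GS}
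\[
m(s_0,\chi)=\frac1{2\pi i}\Tr\oint_{s_0}\cP(s)^{-1}\partial_s\cP(s)\,ds\in\Z.
\]
Where $\cP$ is holomorphic, this number is non-negative, and it is positive exactly when a non-zero outgoing solution exists.

Let $q_0(\chi)$ be the dimension of the generalized kernel of $L$ over $Y$.

\begin{prop}\label{div1}
The order of $Z(s,1,\chi)$ at $s_0$ is
\[
o(s_0,\chi):=m(s_0,\chi)+q_0(\chi)\ord_{s_0}\Gamma(s)+\dim V\,\ord_{s_0}\mathfrak G.
\]
\end{prop}
\begin{proof}
Let $\cP_D(s)$ be the Dirichlet problem for $\cA+s^2$ on $X_0$. Its index at $s_0$ is the order of $D_0$. The family $\cP\cP_D^{-1}$ is triangular, with diagonal entries $1$ and $\tilde\cW=J(\tilde\cK\cN-\tilde\cK')$. So its index is the order of $\det\tilde\cW=\Gamma(s)^{-q_0(\chi)}\det\cW$. The index is additive under products \cite{GS}, and the assertion follows from \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}, (2) and (3)]
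We have $\cG=\cG^\flat-\frac\pi{2\sin\pi s}\cI T\Pi_0\cI$. Factoring out $1+\cG^\flat Q$ gives
\[
Z[T]=Z^\flat\det\Bigl(\Id+\frac{\Gamma(1-s)}{\Gamma(1+s)}T\,\mathbf C\Bigr),\qquad
\mathbf C=-\tfrac12\Gamma(s)\Gamma(1+s)\,\Pi_0\cI Q(1+\cG^\flat Q)^{-1}\cI\Pi_0.
\]
The entries of $\mathbf C$ are read off from the terms linear in $T$, so they are meromorphic by Proposition \ref{mero}. For characters near $\chi_0=1$, the range of $\Pi_0$ has one dimension for each cusp, and $L=\diag(\lambda_j(u))$ on it. This gives \eqref{scat}.

Let $u=0$ and let $s$ be large. An Eisenstein series $f$ has the form $\tilde f=\cI(s,r)\alpha+\cK(s,r)\beta$ in the cusps, with $\alpha$ in the range of $\Pi_0$. By \eqref{wronsk} one has $Q\tilde f(0)=-\cI^{-1}\beta$. Hence $\beta=-\cI Q(1+\cG Q)^{-1}\cI\alpha$. The constant term of $\tilde f$ is
\[
e^{sr}\frac{\alpha}{\Gamma(1+s)}+\tfrac12\Gamma(s)e^{-sr}\Pi_0\beta.
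\]
So $\mathbf C(s,0)$ is the scattering matrix, and (2) is proved.

For (3), write $\varphi=\langle\xi_j,\cdot\rangle$ on $\Lambda_j$, so that $\lambda_j(u)=u^2|\xi_j|^2$. Let $s\notin\Z$ be real and large. For small real $u$, Proposition \ref{jets} shows that the left side of \eqref{scat} is the Euler product, and we obtain
\[
Z(s,1,e^{iu\varphi})=Z^\flat(s,u)\Bigl(1+|u|^{2s}\,\frac{\Gamma(1-s)}{\Gamma(1+s)}\sum_j(|\xi_j|/2)^{2s}\mathbf C_{jj}(s,0)+O(|u|^{2s+1})\Bigr).
\]
The function $Z^\flat(s,\cdot)$ is holomorphic and non-zero at $0$. The Eisenstein series have positive terms, so $\mathbf C_{jj}(s,0)>0$. Thus the coefficient of $|u|^{2s}$ is not zero.
\end{proof}

\section{The Selberg zeta function for arbitrary $\sigma$}\label{secgen}

In this section we reduce the general case to the scalar one. Let $x$ be the character of $A$ with $x(a_\gamma)=e^{\ell(\gamma)}$, and let $\epsilon$ be as in Theorem \ref{sing}.

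\begin{lem}\label{ring}
There are virtual finite dimensional representations $\tau_k$ of $G$, indexed by $k\in\epsilon+\Z$ and almost all zero, such that on $MA$
\begin{equation}\label{ident}
(1-x^{-2})\tr\sigma=\sum_kx^{-k}\tr\tau_k.
\end{equation}
\end{lem}
\begin{proof}
First let $G=\Spin(d,1)$. We identify representations with their characters. Let $\mathcal R$ be the ring generated by $x^{\pm1/2}$ and the restrictions to $MA$ of the characters of $G$. The standard representation of $G$ restricts to $v+x+x^{-1}$, where $v$ is the standard representation of $M$. Taking exterior powers and using induction, we see that $\mathcal R$ contains the ring $R_0$ generated by the $\Lambda^jv$. So it suffices to show that $(x-x^{-1})\sigma\in\mathcal R$ for generators $\sigma$ of the representation ring $R(M)$ as an $R_0$-module.

If $d$ is even, these generators are $1$ and the spin representation $\kappa$. The spin representation of $G$ restricts to $(x^{1/2}+x^{-1/2})\kappa$, and we multiply by $x^{1/2}-x^{-1/2}$.

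If $d$ is odd, $R(M)$ is generated as a ring by $R_0$ and the half-spin representations $\kappa_\pm$. Both $\kappa_+\kappa_-$ and $\kappa_+^2+\kappa_-^2$ lie in $R_0$. So $1,\kappa_+,\kappa_-,\kappa_+^2$ generate the module. The half-spin representations of $G$ restrict to $S_\pm=x^{1/2}\kappa_\pm+x^{-1/2}\kappa_\mp$, and
\begin{align*}
(x-x^{-1})\kappa_\pm&=x^{1/2}S_\pm-x^{-1/2}S_\mp,\\
(x-x^{-1})\kappa_+^2&=S_+^2-x^{-1}(\kappa_+^2+\kappa_-^2)-2\kappa_+\kappa_-.
\end{align*}

Finally, in \eqref{ident} we keep only those constituents on which $-1\in\Spin(d,1)$ acts as it does on $\sigma$. Their restrictions to $A$ involve only powers of $x$ in $\epsilon+\Z$. So the terms with $k\notin\epsilon+\Z$ cancel and can be omitted. This also settles the case $G=\SO_0(d,1)$.
\end{proof}

We fix such an identity for each $\sigma$, taking $\tau_0=1$ and $\tau_2=-1$ for $\sigma=1$. A representation $\tau$ of $G$ is unipotent on each $\Lambda_j$. So $\chi\otimes\tau$ has the same frequencies as $\chi$, it inherits the branch, and $q(\chi\otimes\tau)=q(\chi)\dim\tau$. For virtual $\tau$ we understand $Z(s,1,\chi\otimes\tau)$ multiplicatively and $o(s,\chi\otimes\tau)$ additively. Define
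\begin{equation}\label{prod}
Z(s,\sigma,\chi)=\prod_{j=0}^\infty\prod_kZ(s+k+2j,1,\chi\otimes\tau_k).
\end{equation}
The following is the precise version of our main result.

\begin{thrm}\label{divisor}
The product \eqref{prod} defines a meromorphic function on $\C$ which satisfies (1)--(3) of Theorem \ref{main}. With $o$ as in Proposition \ref{div1}, its order at $s_0$ is the finite sum
\[
\sum_{j\geq0}\sum_ko(s_0+k+2j,\chi\otimes\tau_k).
\]
\end{thrm}
\begin{proof}
Consider a family with constant $q$ and continuous branch. By Proposition \ref{mero} each factor is meromorphic on $\C\times U$ and restricts to a meromorphic function for every $u$. By Proposition \ref{asymp}, on each compact set the factors with large $j$ are units of the form $1+O(e^{-cj})$. This proves (2), and Proposition \ref{div1} gives the orders.

By \eqref{ident}, for every hyperbolic $\gamma$,
\begin{equation}\label{expand}
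\tr\sigma(m_\gamma)=\sum_{j\geq0}\sum_ke^{-(k+2j)\ell(\gamma)}\tr\tau_k(\gamma).
\end{equation}
So (3) follows by summing the expansions of Proposition \ref{asymp} over $j$ and $k$. Likewise (1) follows from Proposition \ref{jets} with $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chars}]
On the universal covering of $\mathcal T$ the frequencies are affine functions. So $\mathcal T\setminus\mathcal T'$ is a locally finite union of hypersurfaces. Along a path in $\mathcal T'$ the non-null frequencies remain distinct and non-null, and only finitely many of them meet the region $\Real\langle\xi,\xi\rangle\leq0$. Hence the principal branch of $\chi_0$ continues to $\widetilde{\mathcal T'}$, and it is principal at the unitary characters near $\chi_0$. Now apply Theorem \ref{main}. These characters form a totally real submanifold of maximal dimension, which gives uniqueness.
\end{proof}

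\begin{proof}[Proof of Theorem \ref{sing}(1)]
Let $\tau$ be a constituent of $\tau_k$ and put $s'=s+k+2j$. On a space $W_\xi$ of $\chi_u\otimes\tau$ with $\langle\xi,\xi\rangle=\lambda_i$, the standard choice of $T$ is
\[
T(s')=w_i\,(\lambda_i/4)^{k-\epsilon+2j}\sum_{n<\dim\tau}\binom{s'}{n}\Bigl(\frac L{\lambda_i}-1\Bigr)^n,\qquad w_i=(\lambda_i/4)^{s+\epsilon}.
\]
On the rest of the range of $\Pi_0$ it is zero. Now regard the $w_i$ as independent variables. Since $k-\epsilon\in\Z$, the endomorphism $T$ is meromorphic in $(s,u,w)$. For large $j$ it is holomorphic and locally uniformly $O(e^{Cj})$.

By Propositions \ref{mero} and \ref{asymp}, the factors of \eqref{prod} become meromorphic functions of $(s,u,w)$. For large $j$ they are $1+O(e^{-cj})$ on compact subsets of $(\C\setminus\frac12\Z)\times U\times\C^m$. Let $\mathcal Z$ be their product. For $w=0$ each factor is a function $Z^\flat$, which gives the last assertion.
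\end{proof}

\begin{proof}[Proof of Theorem \ref{taylor}]
(1) For $\sigma=1$ and $\alpha\neq0$, the left side in Proposition \ref{jets} is meromorphic in $s$ by Proposition \ref{mero}. For general $\sigma$, insert \eqref{expand}. For $s$ in a compact set, the terms with large $j$ form an absolutely convergent series by Lemma \ref{lemgrowth}. The finitely many other terms are scalar series for the families $\chi_u\otimes\tau_k$.

(2) Let $y$ be the eigenvalue of $\gamma$ with $|y|>1$, and let $y(u)$ be its continuation to $\pi_u(\gamma)$. For an integer $\nu$ determined by $\sigma$, the term of $\gamma$ in \eqref{series} is
\[
-\frac{(y/|y|)^\nu\,|y|^{-2s-2}}{n_\Gamma(\gamma)\,|1-y^{-2}|^2}.
\]
Put $\delta=\tr\pi_u(\gamma)-\tr\gamma$. The equation $y(u)+y(u)^{-1}=y+y^{-1}+\delta$ shows that $y(u)/y$ is a holomorphic function of $(\delta,y^{-1})$ near $\{0\}\times\{|y^{-1}|<1\}$. Hence the deformed term is the original term multiplied by
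\[
1+\sum_{i+i'>0}\delta^i\bar\delta^{i'}g_{ii'}(s;y^{-1},\bar y^{-1}),
\]
where $g_{ii'}$ is polynomial in $s$ and holomorphic on the unit bidisc.

As $\delta=O(|u|)$, a given derivative at $u=0$ involves only finitely many pairs $(i,i')$. Treat $u$ and $\bar u$ as independent variables. Then $\delta^i\bar\delta^{i'}$ is an integral combination of characters of holomorphic families which are non-expanding at $0$. Expand $g_{ii'}$ into monomials $y^{-n}\bar y^{-n'}$. Each monomial shifts $s$ by $(n+n')/2$ and changes $\sigma$, and so gives a series as in (1). Since $|y|$ is bounded away from $1$, the monomials with large $n+n'$ together give an absolutely convergent series, for $s$ in any given compact set. This proves (2).
\end{proof}

\end{document}
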